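# Homology of Cactus Groups and of Free Coboundary Monoidal Categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cactus groups govern coboundary monoidal categories, as symmetric groups and braid groups govern symmetric and braided ones. We compute the homology of the free cactus algebra on a space of finite type, with coefficients in an arbitrary field. It is a free graded-commutative algebra whose generators are indexed by explicit rooted trees. This is the cactus counterpart of the theorems of Nakaoka, Dyer–Lashof, Fuks, and Cohen. In particular, it gives the homology of every cactus group, in every degree and over every field.

We also compute all $L^2$-Betti numbers of the cactus groups. This proves the Singer conjecture for the real moduli spaces $\overline{M}_{0,n}(\mathbb R)$.

## 1. Introduction

### 1.1. Overview

The *cactus group* $Cac_n$ is generated by involutions $s_{p,q}$ for $1\le p<q\le n$. Generators indexed by disjoint intervals commute, and
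$$s_{p,q}\,s_{r,t}=s_{p+q-t,\,p+q-r}\,s_{p,q}\qquad\text{for } [r,t]\subseteq[p,q].$$
Sending $s_{p,q}$ to the reversal of $[p,q]$ defines a surjection $Cac_n\to S_n$, with kernel the *pure cactus group* $PCac_n$. The cactus groups form an action operad [CG, Ya]. The *free cactus algebra* on a space $X$ is the monoid
$$\mathrm{Fr}(X)=\coprod_{n\ge0}ECac_n\times_{Cac_n}X^n .$$
If $X$ is the classifying space of a small category, then the coherence results in [Ya, Part 4] identify $\mathrm{Fr}(X)$, up to homotopy, with the classifying space of the free coboundary monoidal category on it. This paper has three objectives.

1. We show that $H_*(\mathrm{Fr}(X);\Bbbk)$ is a free graded-commutative algebra for every field $\Bbbk$, and we enumerate its generators (Theorems 3.3 and 4.4).
2. We deduce the homology of $Cac_n$ over every field (Theorem 5.1). For $i>0$ the group $H_i(Cac_n;\mathbb Z)$ is a finite $2$-group, whose rank we determine, and
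$$\dim H_i(Cac_n;\mathbb F_2)=\frac{(i+1)^{i-1}}{(i!)^2}\,n^i+O(n^{i-1}).$$
3. We show that for $n\ge2$ the only nonzero $L^2$-Betti numbers of the cactus groups are $b^{(2)}_{m-1}(Cac_{2m})=\bigl|\binom{1/2}{m}\bigr|$ (Theorem 6.4).

Yau's monograph [Ya] treats symmetric, braided, ribbon, and cactus equivariance in one framework. The first three come with a theory of loop spaces. The basic computation in such a theory is the homology of the free algebras, because it controls the homology operations on all algebras. In the symmetric case it is due to Nakaoka [Na], Dyer and Lashof [DL], and May [CLM]. In the braided case it is due to Fuks [Fu] and Cohen [CLM]. The ribbon case is the braided case with labels in $X\times S^1$. We settle the cactus case.

Earlier work concerns mainly the pure cactus groups, whose classifying spaces are the manifolds $\overline M_{0,n+1}(\mathbb R)$. Etingof, Henriques, Kamnitzer, and Rains [EHKR] determined their rational cohomology and described their mod $2$ cohomology. Rains computed the rational characters of the symmetric groups on this cohomology [R1] and proved that there is no odd torsion [R2]. These results determine $H_*(\mathrm{Fr}(X);\mathbb Q)$, but they do not determine the homology of $Cac_n$ at primes $p\le n$. To our knowledge, the torsion in $H_i(Cac_n)$ for general $n$ had been computed only for $i\le2$; see Zhang [Zh].

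Section 2 models $\mathrm{Fr}(X)$ by colliding points on a line and studies the reflection of the line. Section 3 uses this reflection to treat fields of characteristic different from $2$. The answer is independent of the field, unlike in the symmetric and braided cases. The proof does not use the Betti numbers of [EHKR] or the torsion theorem of [R2], and it recovers both. Section 4 treats characteristic $2$, where the homology turns out to be that of a free $E_\infty$-algebra. Sections 5 and 6 contain the results on cactus groups.

We do not determine cup products, or the orders of the cyclic summands of $H_i(Cac_n;\mathbb Z)$.

### 1.2. Algebraic Conventions

Throughout, $V$ is a non-negatively graded vector space over a field $\Bbbk$, finite-dimensional in each degree, with a homogeneous basis $B$. The group $Cac_n$ acts on $V^{\otimes n}$ through $S_n$, with Koszul signs. Put
$$\mathcal H(V)=\bigoplus_{n\ge0}H_*(Cac_n;V^{\otimes n}).$$
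It is graded by total *degree* and by the *weight* $n$. The direct sum homomorphisms $Cac_a\times Cac_b\to Cac_{a+b}$ make it an algebra. For a space $X$ of finite type, a choice of representing cycles and the shuffle map give an algebra isomorphism
$$H_*(\mathrm{Fr}(X);\Bbbk)\cong\mathcal H\bigl(H_*(X;\Bbbk)\bigr).$$

We write $C_*$ for singular chains over $\Bbbk$ and $\sigma$ for suspension. For a graded vector space $U$, we write $\mathrm{Sym}(U)$ for the free graded-commutative algebra and $\Gamma^k(U)\subseteq U^{\otimes k}$ for the symmetric tensors. Under deconcatenation, $\Gamma(U)=\bigoplus_k\Gamma^k(U)$ is a coalgebra. If $U$ is finite-dimensional, its graded dual is $\mathrm{Sym}(U^*)$.

## 2. Colliding Points on a Line

In this section we construct a differential graded algebra with homology $\mathcal H(V)$. We then determine how reflection acts on it and on its bar construction.

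**Definition 2.1.** Let $I$ be a nonempty finite set. For $J\subseteq I$ with $|J|\ge2$, let $\mathbb P_J$ be the projective space of $\mathbb R^J/\mathbb R(1,\dots,1)$. A configuration $x\in\mathbb R^I$ of distinct points determines a point of each $\mathbb P_J$. Define
$$Y_I\subseteq\mathbb R^I\times\prod_J\mathbb P_J\qquad\text{and}\qquad M_I\subseteq\prod_J\mathbb P_J$$
as the closures of the images of the configuration space. For $I=\{1,\dots,n\}$ we use the subscript $n$.

These are real wonderful models in the sense of De Concini and Procesi. We use the following known facts. The first two are from [DP], and the third is from [De, DJS1, DJS2]; see also [HK].

- **(M1)** For $n\ge2$, $M_n$ is the closed connected $(n-2)$-manifold $\overline M_{0,n+1}(\mathbb R)$. The projection $Y_I\to M_I$ is a vector bundle. Its fiber over $(p_J)$ consists of the $x\in\mathbb R^I$ whose class lies on the line $p_I$. Also $Y_1=\mathbb R$, and $M_1$ is a point.
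- **(M2)** The complement of the configuration space in $Y_I$ is a union of smooth hypersurfaces $D_J$, and the coordinates $x_j$ with $j\in J$ agree on $D_J$. Suppose $I=I'\sqcup I''$. Over the set where $x_i\ne x_j$ for all $i\in I'$ and $j\in I''$, the projection $Y_I\to Y_{I'}\times Y_{I''}$ is a diffeomorphism that matches these hypersurfaces.
- **(M3)** $Y_n$ is aspherical. Its $S_n$-equivariant fundamental group, based at the chamber $x_1<\dots<x_n$, is $Cac_n$. The generator $s_{p,q}$ is represented by a path that crosses the wall $D_{[p,q]}$ of this chamber once.

**Definition 2.2.** Put
$$A_I=\bigl\{(\ell,y)\in\mathbb R\times Y_I:\ 0<x_i<\ell\text{ for all }i\in I\bigr\},$$
and let $A_\varnothing$ be a point, with $\ell=0$.

1. *Concatenation* $A_{I'}\times A_{I''}\to A_{I'\sqcup I''}$ places the second interval to the right of the first. It is well-defined by (M2), and it is strictly associative and unital.
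2. *Reflection* $\tau:A_I\to A_I$ replaces each $x_i$ by $\ell-x_i$ and fixes each $p_J$. It is an involution that reverses the order of concatenation.

**Lemma 2.3.**

1. *The projection $A_I\to M_I$ is a homotopy equivalence, and $\tau$ is homotopic to the identity.*
2. *With the product induced by concatenation, there is an algebra isomorphism*
$$\mathcal H(V)\cong\bigoplus_nH_*\bigl(C_*(A_n)\otimes^{\mathbb L}_{S_n}V^{\otimes n}\bigr).$$
3. *The stabilizers in $S_n$ of the points of $M_n$, and hence of $A_n$, are $2$-groups.*

*Proof.* The space $A_I$ is a fiberwise convex open subset of a vector bundle over $M_I$. It contracts linearly onto the section $\ell=2$, $x=(1,\dots,1)$, which $\tau$ fixes. This proves (1).

By (1) and (M3), the homotopy orbit space of $A_n$ is $BCac_n$. Concatenation carries the paths in (M3) to paths of the same kind, so it induces the direct sum homomorphisms. This proves (2).

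For (3), suppose a nontrivial permutation of odd order fixes a point of $M_n$. It has a cycle $J$ of odd length at least $3$, and it fixes $p_J$. But such a cycle has no real eigenvalue on $\mathbb R^J/\mathbb R(1,\dots,1)$. ∎

For the rest of this section, assume $\operatorname{char}\Bbbk\ne2$. By Lemma 2.3(3), $C_*(A_n)$ is a complex of projective $\Bbbk S_n$-modules. Hence
$$R=\bigoplus_{n\ge0}C_*(A_n)\otimes_{S_n}V^{\otimes n}$$
is a differential graded algebra with homology $\mathcal H(V)$. Since the shuffle map is symmetric, reflection satisfies $\tau(ab)=(-1)^{|a||b|}\tau(b)\tau(a)$.

**Definition 2.4.** Let $\mathrm{Bar}(R)=\bigoplus_{k\ge0}(\sigma\overline R)^{\otimes k}$ be the bar complex, where $\overline R$ is the part of positive weight. We call $k$ the *length*. Define
$$\overline\tau(\sigma a_1\otimes\cdots\otimes\sigma a_k)=(-1)^k\,\varepsilon\ \sigma\tau a_k\otimes\cdots\otimes\sigma\tau a_1,\tag{2.1}$$
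where $\varepsilon$ is the Koszul sign for reversing the elements $\sigma a_i$.

The map $\overline\tau$ commutes with the internal differential and with $\sigma a\otimes\sigma b\mapsto(-1)^{|a|}\sigma(ab)$. It is therefore an involution of the complex $\mathrm{Bar}(R)$.

**Proposition 2.5.**

1. *$\tau$ acts as the identity on $\mathcal H(V)$. In particular, $\mathcal H(V)$ is graded-commutative.*
2. *$\overline\tau$ acts as the identity on the homology of $\mathrm{Bar}(R)$ in every weight $n\ge2$.*

*Proof.* By Lemma 2.3(1), the $(-1)$-eigenspace of $\tau$ on $C_*(A_n)$ is acyclic. It is a bounded below complex of projective modules, so it remains acyclic after tensoring over $S_n$ with $V^{\otimes n}$. This proves (1).

The weight $n$ part of $\mathrm{Bar}(R)$ is $\mathcal B_n\otimes_{S_n}V^{\otimes n}$, where
$$\mathcal B_n=\bigoplus_{(I_1,\dots,I_k)}\sigma C_*(A_{I_1})\otimes\cdots\otimes\sigma C_*(A_{I_k}).$$
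The sum is over the ordered partitions of $I=\{1,\dots,n\}$ into nonempty blocks. This is again a complex of projective modules. So it suffices to show that the $(-1)$-eigenspace of $\overline\tau$ on $\mathcal B_n$ is acyclic.

Let $U(I_1,\dots,I_k)\subseteq A_n$ be the open set on which every point of each block lies strictly to the left of every point of the next block. By (M2) it is a fiberwise convex open subset, with nonempty fibers, of a vector bundle over $\prod_jM_{I_j}$. Hence concatenation
$$A_{I_1}\times\cdots\times A_{I_k}\longrightarrow U(I_1,\dots,I_k)$$
is a homotopy equivalence.

The sets $U(J,I\setminus J)$ cover the subspace $A_n^\circ$ on which the $x_i$ are not all equal. A family of them has nonempty intersection exactly when the sets $J$ form a chain, and the intersections are the sets $U(I_1,\dots,I_k)$ with $k\ge2$. Omitting a member of a chain merges two adjacent blocks. Thus $\mathcal B_n$ is quasi-isomorphic to the suspended Čech complex of this cover, augmented by $C_*(A_n)$. It follows that projection to length one is a quasi-isomorphism
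$$\mathcal B_n\longrightarrow\sigma C_*(A_n,A_n^\circ).$$
It carries $\overline\tau$ to $-\tau$.

By (M1), each fiber of $A_n^\circ\to M_n$ consists of two convex sets, which $\tau$ exchanges. So $A_n^\circ$ is homotopy equivalent to a double cover of $M_n$, with $\tau$ as deck transformation. Since $2$ is invertible, $H_*(A_n^\circ)^\tau\to H_*(A_n)$ is an isomorphism. Therefore $H_*(A_n,A_n^\circ)^\tau=0$, as required. ∎

**Remark 2.6 (Earlier Work).** Khoroshkin and Willwacher [KW] described the operad $\{M_n\}$ as a homotopy quotient of the associative operad by reflection. Proposition 2.5 is a homological form of their idea.

## 3. Homology in Characteristic Different from Two

In this section $\operatorname{char}\Bbbk\ne2$. We show that Proposition 2.5 determines $\mathcal H(V)$. The generators are indexed by a ternary analogue of a Hall set.

**Definition 3.1.** We define *basic trees* by induction on weight. At the same time we choose a total order on them in which trees of smaller weight come first. Write $a\succ b$ if either $a>b$, or $a=b$ and $a$ has odd degree.

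1. Each element of $B$ is a basic tree of weight $1$.
2. Suppose $a\succ b\succ c$ are basic trees. The symbol $[a,b,c]$ is a basic tree unless $a=[a',b',c']$ with $c'\succ b$. Its weight is the sum of the three weights, and its degree is $|a|+|b|+|c|+1$.

The next lemma uses the Gysin and Wang sequences for word length, a device from rational homotopy theory; compare [Lu].

**Lemma 3.2.** *Let $W$ be a finite-dimensional vector space, graded by degree and by positive weight. Suppose $N=\mathrm{Sym}(W)$ carries, in weights at most $n$, a square-zero derivation $d$ of odd degree that preserves weight and raises word length by $2$. Write $H^k_m(N)$ for its cohomology in word length $k$ and weight $m$. If $H^k_m(N)=0$ for all $k\ge3$ and $m<n$, then $H^k_n(N)=0$ for all $k\ge4$.*

*Proof.* We use induction on $\dim W$, the case $W=0$ being clear. Choose a homogeneous generator $w$ of minimal weight $a$. Then $dw=0$ for reasons of weight. Put $N'=N/(w)$. Multiplication by $w$ identifies the ideal $(w)$ with a shift of $N''$, where $N''=N$ if $w$ is even and $N''=N'$ if $w$ is odd. For $m\le n$ we obtain exact sequences
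$$H^{k-1}_{m-a}(N'')\to H^k_m(N)\to H^k_m(N')\to H^{k+1}_{m-a}(N'').$$
The last three terms show, by induction on $m$, that $H^k_m(N')=0$ for $k\ge3$ and $m<n$. So $N'$ satisfies the hypothesis of the lemma, and hence $H^k_n(N')=0$ for $k\ge4$. For such $k$ we also have $H^{k-1}_{n-a}(N'')=0$. The first three terms now give $H^k_n(N)=0$. ∎

**Theorem 3.3.** *Suppose $\operatorname{char}\Bbbk\ne2$, and put*
$$L=\bigoplus_{j\ge0}H_j\bigl(Cac_{2j+1};V^{\otimes(2j+1)}\bigr)\subseteq\mathcal H(V).$$

1. *Multiplication is an isomorphism $\mathrm{Sym}(L)\cong\mathcal H(V)$.*
2. *There is an exact sequence*
$$\cdots\to\Gamma^5(\sigma L)\to\Gamma^3(\sigma L)\to\sigma L\to\sigma V\to0.$$
*The map to $\sigma V$ is the projection to weight one. The maps before it preserve weight and lower degree by one.*
3. *$L$ has a homogeneous basis indexed by the basic trees. The indexing preserves degree, weight, and the number of occurrences of each element of $B$.*

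*Proof.* Everything is graded by the number of occurrences of each element of $B$, so we may assume that $V$ is finite-dimensional. Write $H=\mathcal H(V)$.

Give $C_c(A_n)\otimes_{S_n}V^{\otimes n}$ the *excess* $2c-n$, and let $\sigma$ raise excess by $2$. Excess is additive under products, and the differential of $\mathrm{Bar}(R)$ lowers it by $2$. By definition, $L$ is the part of $H$ of excess $-1$. Hence $\mathrm{Sym}^k(L)$ has excess $-k$, and $\Gamma^k(\sigma L)$ has excess $k$.

Filtering $\mathrm{Bar}(R)$ by length gives a spectral sequence of coalgebras
$$E^2_k=\mathrm{Tor}^H_k(\Bbbk,\Bbbk)\ \Longrightarrow\ H_*\mathrm{Bar}(R),\qquad d^r:E^r_k\to E^r_{k-r}.$$
The filtration is finite in each weight, and $E^r_0$ vanishes in positive weight. The involution $\overline\tau$ acts on the spectral sequence. By Proposition 2.5(1), its action on $E^1=\mathrm{Bar}(H)$ is given by (2.1) with $\tau=\mathrm{id}$.

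For any $U$, Koszul duality says that the inclusion $\Gamma(\sigma U)\subseteq\mathrm{Bar}(\mathrm{Sym}\,U)$ is a quasi-isomorphism of coalgebras. Formula (2.1) with $\tau=\mathrm{id}$ acts on $\Gamma^k(\sigma U)$ by $(-1)^k$.

We prove the following statement by induction on $n$:

> In weights at most $n$, the map $\mathrm{Sym}(L)\to H$ is bijective, and $E^3_k=0$ for $k\ge3$.

It is clear for $n=1$. Let $n\ge2$, and let $L'$ be the part of $L$ of weight less than $n$. The map $H'=\mathrm{Sym}(L')\to H$ is bijective in weights less than $n$. Let $K$ and $G$ be its kernel and cokernel in weight $n$.

*Step 1: the second page.* In weight $n$, the map $\mathrm{Bar}(H')\to\mathrm{Bar}(H)$ is bijective in all lengths $k\ge2$. Moreover, every element of $H'$ of weight $n$ is decomposable. So in weight $n$ we have
$$E^2_1=\sigma G,\qquad 0\to\Gamma^2(\sigma L')\to E^2_2\to\sigma K\to0,\qquad E^2_k=\Gamma^k(\sigma L')\ \text{ for }k\ge3.$$
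The map to $\sigma K$ is the bar differential of $H'$, which commutes with $\overline\tau$. The involution acts by $-1$ on $\sigma G$ and on $\sigma K$. Thus $\Gamma^2(\sigma L')$ is the $(+1)$-eigenspace of $E^2_2$, and the $(-1)$-eigenspace is a shifted copy of $K$. In particular, $d^2$ maps $\Gamma^4(\sigma L')$ into $\Gamma^2(\sigma L')$.

*Step 2: the third page.* On $\Gamma(\sigma L')$, in weights at most $n$, define $\delta=d^2$, except that $\delta=0$ on the weight $n$ part of $\Gamma^3(\sigma L')$. Then $\delta^2=0$. The discarded values lie in $\sigma G$, which consists of primitive elements, so $\delta$ is still a coderivation.

By the induction hypothesis, the homology of $\delta$ vanishes in lengths $k\ge3$ and weights less than $n$. Lemma 3.2, applied to the dual algebra, shows that $E^3_k=0$ in weight $n$ for $k\ge4$. No further differentials are possible in weight $n$, so $E^3=E^\infty$ there.

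*Step 3: the involution.* By Proposition 2.5(2), the $(-1)$-eigenspace of $E^3$ vanishes in weight $n$. This has three consequences.

- In length $3$, it gives $E^3_3=0$.
- In length $2$, it gives $K=0$, because the copy of $K$ neither receives nor supports a differential.
- In length $1$, it shows that $d^2:\Gamma^3(\sigma L')\to\sigma G$ is surjective. Hence $\sigma G$ has excess $1$, and $G$ has excess $-1$.

The weight $n$ part of $H'$ has excess at most $-2$. So the weight $n$ part of $L$ maps isomorphically to $G$. This completes the induction and proves (1).

We have also shown that $E^3_k=0$ for $k\ge3$ and that $E^3_1=\sigma V$. The odd lengths of the complex $(E^2,d^2)$ therefore give (2).

For (3), write $t$ for the variable that records degree. By (2), the generating series satisfy
$$\sum_{j\ge0}(-t)^{-j}\,\Gamma^{2j+1}(\sigma L)=\sigma V.\tag{3.1}$$
This determines the series of $L$ by induction on weight. It remains to check (3.1) with $L$ replaced by the span of the basic trees.

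In that case, a basis of $\Gamma^k(\sigma L)$ is indexed by the chains $a_1\succ\dots\succ a_k$. Call such a chain

- *contractible* if $k\ge3$ and $[a_1,a_2,a_3]$ is basic;
- *expandable* if $a_1=[a',b',c']$, and either $k=1$ or $c'\succ a_2$.

Apart from the single elements of $B$, each chain of odd length has exactly one of these properties. Replace the first three entries of a contractible chain by their bracket. The bracket has larger weight than the remaining entries, so the result is a chain. This defines a bijection from the contractible chains of length $k$ to the expandable chains of length $k-2$, and it lowers degree by one. Hence the left side of (3.1) cancels down to $\sigma V$. ∎

**Corollary 3.4.** *Let $p$ be an odd prime. If $X$ has finite type and $H_*(X;\mathbb Z)$ has no $p$-torsion, then $H_*(\mathrm{Fr}(X);\mathbb Z)$ has no $p$-torsion. In particular, for $n=n_1+\dots+n_r$, the homology of*
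$$\overline M_{0,n+1}(\mathbb R)\big/\bigl(S_{n_1}\times\cdots\times S_{n_r}\bigr)$$
*has no odd torsion.*

*Proof.* The integral homology is finitely generated in each weight and degree. By Theorem 3.3, the Betti numbers over $\mathbb F_p$ and over $\mathbb Q$ agree, which proves the first assertion.

If $X$ is a finite set, the components of $\mathrm{Fr}(X)$ are the homotopy orbit spaces of the $M_n$ under Young subgroups. By Lemma 2.3(3), they have the same $\mathbb Z[1/2]$-homology as the ordinary orbit spaces. ∎

**Example 3.5 (Pure Cactus Groups).** Let $V$ be concentrated in degree $0$, and consider the part in which each element of $B$ occurs once. By (3.1), the exponential generating function $\lambda(u)$ for the dimensions of $L$ satisfies $\sin\lambda(u)=u$. Since $L$ has degree $j$ in weight $2j+1$, we obtain
$$\sum_{n,i}\dim H_i(PCac_n;\Bbbk)\,t^i\frac{u^n}{n!}=\exp\left(\frac{\arcsin(u\sqrt t)}{\sqrt t}\right).\tag{3.2}$$
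For $\Bbbk=\mathbb Q$ this is the formula of [EHKR]. Its validity in odd characteristic is the theorem of [R2].

**Example 3.6 (Sign Representation).** Let $V$ be spanned by one element $x$ of odd degree. The only basic trees are $x$ and $[x,x,x]$. So $H_i(Cac_n;\mathrm{sgn})$ is $\Bbbk$ when $n=3i$ or $n=3i+1$, and is zero otherwise.

**Remark 3.7 (Characteristic Zero).** Over $\mathbb Q$, the decomposition $\mathcal H(V)=\mathrm{Sym}(L)$ follows from [EHKR], where $L$ is the free ternary Lie algebra of Hanlon and Wachs [HW]. The new content of Theorem 3.3 lies at the primes $p\le n$, where $S_n$ has higher homology.

## 4. Homology in Characteristic Two

In this section $\Bbbk=\mathbb F_2$. Other fields of characteristic $2$ follow by extension of scalars. We use equivariant Euler classes to identify $\mathcal H(V)$ with the homology of a free symmetric monoidal groupoid, and then count generators.

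**Definition 4.1.** *Admissible trees* are defined inductively.

1. Each element of $B$ is an admissible tree of weight $1$.
2. Let $\{a_1,\dots,a_k\}$ be a multiset of admissible trees with $k\ge2$, and let $j\ge1$. The symbol $[a_1,\dots,a_k]_j$ is an admissible tree if either two of the $a_i$ are equal or $j\le k-2$. Its weight is the sum of the weights, and its degree is $j+\sum_i|a_i|$.

The proof uses a second family of combinatorial objects.**Definition 4.2.** Let $F$ be a set of subsets of $\{1,\dots,n\}$, each of size at least $2$, any two of which are nested or disjoint. The *children* of $J\in F$ are the maximal members of $F$ properly contained in $J$, together with the elements of $J$ that lie in none of them. Let $k_J$ be their number.

A *marked forest* is such a set $F$ together with integers $1\le m_J\le k_J-2$ for $J\in F$. Its degree is $\sum_Jm_J$. Write $\mathcal F_n$ for the graded $S_n$-set of marked forests, which includes $F=\varnothing$.

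We use two published results.

- **(Y)** Let $z_J\in H^1(Y_n;\mathbb F_2)$ be the class dual to $D_J$. The monomials $z^F=\prod_{J\in F}z_J^{m_J}$, for $F\in\mathcal F_n$, form a basis of $H^*(Y_n;\mathbb F_2)$. This is Yuzvinsky's basis [Yu] for the complex model. It transfers to the real locus by the degree-halving isomorphism of mod $2$ cohomology rings, which matches divisor classes [EHKR, §5].
- **(DL)** Put $\mathbb E_k(W)=H_*(S_k;W^{\otimes k})$. The algebra $\bigoplus_k\mathbb E_k(W)$ is polynomial on classes $Q_{i_1}\cdots Q_{i_r}w$, where $w$ runs through a basis of $W$, $r\ge0$, and $1\le i_1\le\dots\le i_r$. Here $Q_i$ doubles weight, and $|Q_ia|=2|a|+i$. See [Na, DL] and [CLM, Part I].

**Proposition 4.3.** *There are isomorphisms*
$$\theta_n:C_*(A_n)\longrightarrow\mathbb F_2[\mathcal F_n]$$
*in the derived categories of $\mathbb F_2S_n$-modules, where the target has zero differential. In the derived category of $\mathbb F_2[S_a\times S_b]$-modules, they carry concatenation to the disjoint union $\mathcal F_a\times\mathcal F_b\to\mathcal F_{a+b}$.*

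*Proof.* Regard $D_J$ as a hypersurface in $A_n$. It determines a real line bundle $\mathcal O(D_J)$ with a canonical section vanishing exactly on $D_J$, naturally with respect to diffeomorphisms. The bundles
$$\xi_F=\bigoplus_{J\in F}\mathcal O(D_J)^{\oplus m_J}$$
form an $S_n$-equivariant vector bundle on $A_n\times\mathcal F_n$. It has an invariant section, whose zero set over $F$ is $\bigcap_{J\in F}D_J$.

Let $e_n\in H^*_{S_n}(A_n\times\mathcal F_n;\mathbb F_2)$ be its mod $2$ Euler class. Over $F$, this class has the same degree as $F$. By Shapiro's lemma, such a class is the same as a morphism $\theta_n:C_*(A_n)\to\mathbb F_2[\mathcal F_n]$ in the derived category. On homology it is
$$c\longmapsto\sum_F\langle z^F,c\rangle F.$$
This is bijective by (Y), so $\theta_n$ is an isomorphism.

For the second assertion, pull $e_{a+b}$ back to $A_a\times A_b\times\mathcal F_{a+b}$. Over the invariant subset $\mathcal F_a\times\mathcal F_b$, the bundle is the external sum of the bundles for $a$ and $b$, by (M2). So its Euler class there is $e_a\times e_b$.

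Every other marked forest has a member $J$ that meets both blocks, and the image of concatenation misses $D_J$. Over these forests the invariant section is nowhere zero, so the equivariant Euler class vanishes. Together, these two computations are the asserted compatibility. ∎

**Theorem 4.4.** *Over $\mathbb F_2$, the algebra $\mathcal H(V)$ is a polynomial algebra. It has a set of polynomial generators indexed by the admissible trees, compatibly with degree and weight.*

*Proof.* Lemma 2.3(2) and Proposition 4.3 give an algebra isomorphism
$$\mathcal H(V)\cong\bigoplus_nH_*\bigl(S_n;\mathbb F_2[\mathcal F_n]\otimes V^{\otimes n}\bigr).$$
The right side is the homology of the groupoid of marked forests with leaves labeled by $B$. Each component is shifted by the degree of the forest plus the degrees of its labels.

A forest is a disjoint union of trees, where a single leaf counts as a tree. So this groupoid is the free symmetric monoidal groupoid on the groupoid of labeled marked trees. If $W$ is the homology of the latter, with the same shifts, then
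$$\mathcal H(V)\cong\bigoplus_{k\ge0}\mathbb E_k(W)\tag{4.1}$$
as algebras. By (DL), this is a polynomial algebra $\mathrm{Sym}(P)$.

It remains to count $P$. Identify each graded space with its generating series in degree and weight, with $t$ recording degree. A marked tree is either a leaf, or a root with $k\ge3$ subtrees and a mark between $1$ and $k-2$. Hence
$$W=V+\sum_{k\ge3}(t+\dots+t^{k-2})\,\mathbb E_k(W).\tag{4.2}$$

Next apply (DL) to $\sigma W$. A polynomial algebra has the same series as the exterior algebra on all the $2^r$-th powers of its generators. Writing $Q_0$ for squaring, these powers are the classes $Q_{j_1}\cdots Q_{j_r}\sigma w$ with $0\le j_1\le\dots\le j_r$. Since $|Q_{i-1}\sigma a|=|Q_ia|+1$, they have the same series as $\sigma P$. Also $\mathbb E_k(\sigma W)=t^k\mathbb E_k(W)$, because there are no signs in characteristic $2$. Therefore
$$\sum_kt^k\Lambda^k(P)=\sum_kt^k\,\mathbb E_k(W).\tag{4.3}$$

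Subtract $t^2$ times (4.1) from (4.3). Using (4.2) and the identity $t^2-t^k=(t-t^2)(t+\dots+t^{k-2})$, we get
$$\sum_k\bigl(t^k\Lambda^k(P)-t^2\mathrm{Sym}^k(P)\bigr)=\sum_k(t^k-t^2)\,\mathbb E_k(W)=1-t^2+(t-t^2)V.$$
Separating the terms $k=0,1$ on the left and dividing by $t-t^2$ gives
$$P=V+\sum_{k\ge2}\left[\frac{t}{1-t}\bigl(\mathrm{Sym}^k(P)-\Lambda^k(P)\bigr)+(t+\dots+t^{k-2})\,\Lambda^k(P)\right],$$
where $t+\dots+t^{k-2}$ is $0$ for $k=2$.

Here $\Lambda^k$ counts the multisets of size $k$ without repetition, and $\mathrm{Sym}^k-\Lambda^k$ counts those with a repetition. So this is the recursion in Definition 4.1. It has a unique solution, by induction on weight. ∎

**Interpretation 4.5.** By (4.1), the mod $2$ homology of a free cactus algebra is that of a free $E_\infty$-algebra on a larger space of generators. At odd primes, Theorem 3.3 shows that a free cactus algebra creates no new torsion, a property it shares with a free monoid.

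## 5. Homology of Cactus Groups

We now take $X$ to be a point. Thus $B=\{x\}$ with $|x|=0$, and $\mathrm{Fr}(X)=\coprod_nBCac_n$. Put $b_i(n)=\dim H_i(Cac_n;\mathbb F_2)$.

**Theorem 5.1.** *Let $i\ge1$.*

1. *$b_i(n)$ is the number of multisets of admissible trees on $\{x\}$ with total weight $n$ and total degree $i$.*
2. *$H_i(Cac_n;\mathbb Z)$ is a finite $2$-group. Its number of cyclic summands is*
$$b_i(n)-b_{i-1}(n)+\dots+(-1)^{i-1}b_1(n).$$
3. *For fixed $i$,*
$$b_i(n)=\frac{(i+1)^{i-1}}{(i!)^2}\,n^i+O(n^{i-1}).$$

*Proof.* Assertion (1) is a special case of Theorem 4.4.

For (2), the homology groups are finitely generated, because $PCac_n$ has finite index and has a closed manifold as classifying space. Since $x$ has even degree, it is the only basic tree. By Theorem 3.3, $Cac_n$ is acyclic over every field of characteristic different from $2$. So $H_i(Cac_n;\mathbb Z)$ is a finite $2$-group, and the universal coefficient theorem gives its number of summands.

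For (3), view a multiset in (1) as a forest. It has at most $i$ internal vertices. It is determined by the forest formed by these vertices, their subscripts $j$, and the number of leaves attached to each of them. Thus there are $O(n^{i-1})$ multisets with fewer than $i$ internal vertices.

If there are exactly $i$ internal vertices, then every subscript is $1$. Outside $O(n^{i-1})$ cases, the numbers of attached leaves are distinct and at least $2$. Then admissibility is automatic, and no symmetry moves an internal vertex. There are $(i+1)^{i-1}$ rooted forests on $i$ labeled vertices, by Cayley's formula, and $n^i/i!+O(n^{i-1})$ choices for the numbers of leaves. Dividing by the $i!$ labelings proves (3). ∎

**Example 5.2 (Low Degrees).** Write $x^k$ for $k$ copies of $x$. The admissible trees of degree $1$ are $a_k=[x^k]_1$ with $k\ge2$. Those of degree $2$ are $[x^k]_2$ and $[a_k,x^r]_1$ with $k,r\ge2$. For $n\ge2$ this gives
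$$b_1(n)=n-1,\qquad b_2(n)=n-1+\binom{n-2}{2}+\left\lfloor\frac{(n-2)^2}{4}\right\rfloor.$$
The first values of $b_i(n)$ are as follows.

| | $i=0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|
| $Cac_2$ | 1 | 1 | 1 | 1 | 1 | 1 |
| $Cac_3$ | 1 | 2 | 2 | 2 | 2 | 2 |
| $Cac_4$ | 1 | 3 | 5 | 7 | 9 | 11 |
| $Cac_5$ | 1 | 4 | 9 | 15 | 21 | 27 |
| $Cac_6$ | 1 | 5 | 15 | 31 | 51 | 75 |

The first two rows agree with $Cac_2\cong\mathbb Z/2$ and $Cac_3\cong\mathbb Z/2*\mathbb Z/2$.

By Theorem 5.1(3), mod $2$ homological stability fails in every positive degree. Nevertheless, there is a cactus analogue of Nakaoka's theorem on the infinite symmetric group. Put $Cac_\infty=\operatorname{colim}_nCac_n$. Let $\mathcal K$ be the identity component of the group completion of the free coboundary monoidal category on one object.

**Corollary 5.3.** *The maps $H_*(Cac_n;\mathbb F_2)\to H_*(Cac_{n+1};\mathbb F_2)$ are injective. The algebra*
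$$H_*(\mathcal K;\mathbb F_2)\cong H_*(Cac_\infty;\mathbb F_2)$$
*is polynomial on generators indexed by the admissible trees other than $x$. All homotopy groups of $\mathcal K$ are $2$-primary torsion groups.*

*Proof.* Stabilization is multiplication by the polynomial generator $x$, so it is injective. The commutor makes $\coprod_nBCac_n$ homotopy commutative. By the group completion theorem [MS], its group completion has homology $\mathcal H(\Bbbk x)[x^{-1}]$. Taking weight zero gives the second assertion. By Theorem 5.1(2), the connected H-space $\mathcal K$ is $\mathbb Z[1/2]$-acyclic, which gives the last. ∎

## 6. Real Moduli Spaces Satisfy the Singer Conjecture

The Singer conjecture predicts that the $L^2$-Betti numbers of a closed aspherical manifold vanish outside the middle dimension. We prove it for $M_n$. We first establish the corresponding vanishing for generic local systems of rank one, and then pass to finite covers.

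Fix an odd prime $p$, and let $\Bbbk=\overline{\mathbb F}_p$.

**Definition 6.1.** For a closed connected manifold $M$, let $T(M)$ be the algebraic torus $\mathrm{Hom}(H_1(M;\mathbb Z)/\text{torsion},\Bbbk^\times)$. Call $M$ *concentrated* if, for every character $\epsilon:\pi_1M\to\{\pm1\}$, there is a $\chi\in T(M)$ such that
$$H^i(M;\epsilon\chi)=0\qquad\text{for all } i\ne\tfrac12\dim M.$$

By semicontinuity, the suitable $\chi$ then form a dense Zariski open subset of $T(M)$. By the Künneth theorem, a product of concentrated manifolds is concentrated, and so is every product $M\times S^1$.

**Lemma 6.2.** *Let $Z\subset M$ be a closed connected submanifold of codimension $2$ that is a retract of $M$. If $M$ and $Z$ are concentrated, then so is the real blow-up $\beta:\widetilde M\to M$ along $Z$.*

*Proof.* The exceptional hypersurface $D$ is a circle bundle over $Z$. Let $\eta$ be the sign character dual to $D$. It is trivial on $\widetilde M\setminus D$ and nontrivial on each circle fiber. By the mod $2$ blow-up formula, every sign character of $\widetilde M$ is $\beta^*\epsilon$ or $\eta\,\beta^*\epsilon$ for a sign character $\epsilon$ of $M$. Take $\chi\in T(M)$, and put $E=\epsilon\chi$.

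In the first case, the Leray spectral sequence gives an exact sequence
$$H^i(M;E)\to H^i(\widetilde M;\beta^*E)\to H^{i-1}(Z;\epsilon'E),$$
where $\epsilon'$ is the orientation character of the circle bundle.

In the second case, the coefficients are acyclic on each circle fiber, and hence on $D$. So $H^*(\widetilde M;\eta\,\beta^*E)\cong H^*(M,Z;E)$, and there is an exact sequence
$$H^{i-1}(Z;E)\to H^i(\widetilde M;\eta\,\beta^*E)\to H^i(M;E).$$

Since $Z$ is a retract, the restriction $T(M)\to T(Z)$ is surjective. For generic $\chi$, the outer terms of both sequences therefore vanish unless $i=\frac12\dim M$. ∎

**Proposition 6.3.** *Every $M_n$ with $n\ge2$ is concentrated.*

*Proof.* We use induction, starting from the point $M_2$. By Keel's construction [Ke], $M_{n+1}$ is obtained from $M_n\times\mathbb{RP}^1$ by successive blow-ups along smooth centers of codimension $2$. Each center projects isomorphically onto a boundary divisor $M_a\times M_b$ of $M_n$, with $2\le a,b<n$.

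These centers are concentrated by induction. A pair of forgetful maps retracts $M_n$ onto each boundary divisor. Hence each center is a retract of the manifold being blown up. Since $M_n\times\mathbb{RP}^1$ is concentrated, Lemma 6.2 applies at every step. ∎

We need two more published results.

- **(Res)** $PCac_n$ has a homomorphism to an elementary abelian $2$-group whose kernel is residually torsion-free nilpotent [Mo]. Finitely generated subgroups of this kernel are therefore residually finite $p$-groups.
- **(App)** Let $\Pi=\Pi_0\supseteq\Pi_1\supseteq\cdots$ be normal subgroups of finite index with trivial intersection. For a finite complex of finitely generated free $\overline{\mathbb Q}\Pi$-modules, the Betti numbers of the $\Pi_j$-coinvariants, divided by $[\Pi:\Pi_j]$, converge to the $L^2$-Betti numbers. This is Lück's approximation theorem [Lü], extended to algebraic coefficients in [DLMSY].

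**Theorem 6.4.** *For $n\ge2$, the $L^2$-Betti numbers of the universal cover of $\overline M_{0,n+1}(\mathbb R)$ vanish outside degree $(n-2)/2$. Moreover,*
$$b_i^{(2)}(Cac_n)=\begin{cases}\bigl|\binom{1/2}{m}\bigr|&\text{if }n=2m\text{ and }i=m-1,\\[2pt]0&\text{otherwise.}\end{cases}$$

*Proof.* Let $\Pi$ be the kernel of $PCac_n\to H_1(PCac_n;\mathbb F_2)$. By (Res), there is a descending chain of normal subgroups $\Pi_j\subseteq\Pi$ of $p$-power index with trivial intersection.

By Proposition 6.3, we may choose one $\chi\in T(M_n)$ that is suitable for all of the finitely many sign characters $\epsilon$. Fix $i\ne(n-2)/2$. Then
$$H^i(\Pi;\chi)=\bigoplus_\epsilon H^i(M_n;\epsilon\chi)=0.$$
In characteristic $p$, the module $\Bbbk[\Pi/\Pi_j]$ is an iterated extension of trivial modules. Hence $H^i(\Pi_j;\chi)=0$ for every $j$.

The character $\chi$ has finite order prime to $p$. It is therefore the reduction, modulo a prime of a cyclotomic ring of integers, of a complex character $\widetilde\chi$ of finite order. Reduction cannot decrease the dimension of cohomology, so $H^i(\Pi_j;\widetilde\chi)=0$ for every $j$.

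By (App), the cellular chain complex of the universal cover, twisted by $\widetilde\chi^{-1}$, has vanishing $i$-th $L^2$-Betti number. Twisting by a unitary character is a trace-preserving $*$-automorphism of the group algebra, so it does not change $L^2$-Betti numbers. Thus $b_i^{(2)}(\Pi)=0$. The same holds for $PCac_n$ and $Cac_n$, which contain $\Pi$ with finite index.

The remaining $L^2$-Betti number of $Cac_n$ is the absolute value of the Euler characteristic of $M_n$, divided by $n!$. At $t=-1$, the series (3.2) is $u+\sqrt{1+u^2}$, whose coefficient of $u^{2m}$ is $\binom{1/2}{m}$. ∎

**Remark 6.5 (Right-Angled Coxeter Groups).** The closest argument we know is due to Avramidi, Okun, and Schreve [AOS]. They prove cases of the Singer conjecture for right-angled Coxeter groups by induction over edge subdivisions. In our argument, Keel's codimension $2$ blow-ups take the place of those subdivisions.
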